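\documentclass[11pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\BV}[1]{\mathcal{B}_{\mathrm{Ver},#1}}
\newcommand{\BC}[1]{\mathcal{B}_{\mathrm{Con},#1}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\dm}{d_{\mathrm{M}}}
\newcommand{\di}{d_{\mathrm{I}}}
\newcommand{\db}{d_{\mathrm{B}}}
\newcommand{\hatdb}[1]{\widehat{d}_{\mathrm{B},#1}}
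\newcommand{\hatdi}{\widehat{d}_{\mathrm{I}}}
\newcommand{\bardb}[1]{\overline{d}_{\mathrm{B},#1}}
\newcommand{\bardi}{\overline{d}_{\mathrm{I}}}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\gap}{gap}

\title{Verbose barcodes of samples and a two-sided pullback stability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pullback stability theorem of M\'emoli and Zhou bounds the Gromov-Hausdorff distance $\dgh$ from below by means of verbose Vietoris-Rips barcodes, which retain the bars of length zero. That bound can vanish on non-isometric spaces. We strengthen it to a two-sided theorem by comparing the barcodes of all samples of two spaces. In any single degree $k\geq 1$ this gives a metric on isometry classes of finite metric spaces which dominates the pullback bottleneck distance and lies between $2\dgh/(5\binom n2+1)$ and $2\dgh$, where $n$ is the cardinality of the smaller space. The quadratic order is optimal, even if all degrees are matched simultaneously. The new metric is locally equal to $2\dgh$, and its length metric is exactly $2\dgh$. We also prove an inverse stability theorem for compact metric spaces, and we answer a question of M\'emoli and Zhou by showing that the pullback bottleneck distance violates the triangle inequality in every positive degree.
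\end{abstract}

\tableofcontents

\section{Introduction}

Vietoris-Rips (VR) persistent homology summarizes a finite metric space by a barcode, and the bottleneck distance $\db$ between two such barcodes is at most twice the Gromov-Hausdorff distance $\dgh$ between the spaces \cite{CCSGMO,CSO}. A finer summary is available before one passes to homology. The VR \emph{filtered chain complex} (FCC) has a \emph{verbose barcode} $\BV{k}$ in each degree $k$ \cite{UZ}. It lists the bars of the usual, or \emph{concise}, barcode $\BC{k}$ along with \emph{ephemeral} bars of length zero. All chain complexes below have coefficients in a fixed field.

Verbose barcodes are compared through bijections, by the matching distance $\dm$, so two spaces must first be brought to a common size. M\'emoli and Zhou \cite{MZ} do this by repeating points:
\begin{center}
Metric Spaces $\to$ \fbox{Pullback Spaces} $\to$ Filtered Chain Complexes $\to$ Verbose Barcodes.
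\end{center}
Their \emph{pullback bottleneck distance} $\hatdb{k}(X,Y)$ is the least matching distance between the degree-$k$ verbose barcodes of a pullback of $X$ and a pullback of $Y$ of the same size. Their \emph{pullback interleaving distance} $\hatdi(X,Y)$ is defined in the same way from the interleaving distance between FCCs.

\begin{theorem}[Pullback stability theorem, {\cite[Theorem 3]{MZ}}]\label{thm:MZ}
For finite metric spaces $X,Y$ and $k\geq 0$,
\[\db(\BC{k}(X),\BC{k}(Y))\leq \hatdb{k}(X,Y)\leq \hatdi(X,Y)\leq 2\cdot\dgh(X,Y).\]
\end{theorem}

Theorem \ref{thm:MZ} has no converse, because $\hatdi$ vanishes on some non-isometric pairs. Moreover, $\hatdi$ violates the triangle inequality, and whether $\hatdb{k}$ satisfies it for $k\geq1$ is left open in \cite[Remark 1.1]{MZ}. The source of the trouble is that the pullback distances only record the closest pair of elements of two sets of barcodes. In this paper we require instead that \emph{every} element have a close partner, and we determine how much of $\dgh$ is recovered.

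\paragraph{Related work on barcodes of samples.}
Gromov's curvature sets \cite{Gromov} collect the distance matrices of all finite samples of a space. Comparing them in the Hausdorff distance gives M\'emoli's modified Gromov-Hausdorff distance, which is topologically equivalent to $\dgh$ on precompact families \cite{Memoli}. Oles and Vixie \cite{OV} showed that the two distances are Lipschitz equivalent on spaces of bounded cardinality, but not in general. G\'omez and M\'emoli \cite{GM} replaced each distance matrix by its concise barcode and proved that the resulting \emph{persistence sets} are stable. The sets $\caP_k(X)$ below are the verbose analogue of their construction.

The closest inverse theorem is due to Solomon, Wagner and Bendich \cite{SWB}. They start from a map $\phi:X\to Y$ and bound its distortion, assuming that the barcodes of $S$ and $\phi(S)$ are close for suitable subsets $S$. Their barcodes are thus labeled by subsets. Ours carry no labels and no map is given, so the main task is to produce one. Our grouping of distances into blocks in Section \ref{sec:inverse} plays a role similar to their rounding of filtration values.

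Ephemeral bars in degree $1$ are closely related to the distribution of pairwise distances. Inverse problems for that distribution are studied in \cite{BK,MN}, and it is combined with persistence diagrams in \cite{GMP}. Limit theorems for random verbose barcodes are proved in \cite{JKP}.

\paragraph{Overview of our results.}
A \emph{sample} of $X$ is a finite multiset of points of $X$, regarded as a pseudo-metric space. Let $\caP_k(X)$ be the set of degree-$k$ verbose barcodes of all samples of $X$, and let $\rho_k(X,Y)$ be the Hausdorff distance between $\caP_k(X)$ and $\caP_k(Y)$ with respect to $\dm$. Asking in addition that samples which use every point many times be matched with samples of the same kind, we obtain the \emph{sampling bottleneck distance} $\bardb{k}$. Matching all degrees at once gives the \emph{sampling interleaving distance} $\bardi$; see Definition \ref{def:sampling}. Our main result refines Theorem \ref{thm:MZ} and supplies a converse.

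\begin{restatable}[Two-sided stability theorem]{theorem}{twosided}\label{thm:main}
Let $X$ and $Y$ be finite metric spaces and let $n=\min\{|X|,|Y|\}$.
\begin{itemize}
\item[(1)] For every $k\geq0$, the distances $\rho_k$, $\bardb{k}$ and $\bardi$ are pseudo-metrics, and on the pair $(X,Y)$ they satisfy
\[\max\{\hatdb{k},\rho_k\}\leq\bardb{k}\leq\bardi\leq 2\cdot\dgh\qquad\text{and}\qquad\hatdi\leq\bardi.\]
\item[(2)] For every $k\geq1$,
\[2\cdot\dgh(X,Y)\leq\left(5\binom n2+1\right)\rho_k(X,Y).\]
\end{itemize}
In particular, for $k\geq1$ all three distances are metrics on isometry classes of finite metric spaces.
\end{restatable}

Part (2) is false for $k=0$, and it is false for concise barcodes; see Section \ref{sec:degree}. Its proof rests on a reconstruction result (Proposition \ref{prop:reconstruction}): for suitably chosen multiplicities, a \emph{single} verbose barcode in a single positive degree determines the space, and does so stably.

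The factor in Part (2) disappears when the barcodes are close enough. Write $\Sigma_X$ for the set of values of $d_X$, including $0$, and $\gap(X)$ for the least difference between two distinct elements of $\Sigma_X$ (with $\gap(X)=\infty$ if $|X|=1$).

\begin{restatable}[Local and intrinsic isometry theorem]{theorem}{isometry}\label{thm:isometry}
Let $k\geq1$.
\begin{itemize}
\item[(1)] If $X,Y$ are finite metric spaces and $\rho_k(X,Y)<\gap(X)/5$, then
\[\rho_k(X,Y)=\bardb{k}(X,Y)=\bardi(X,Y)=2\cdot\dgh(X,Y).\]
\item[(2)] On isometry classes of finite metric spaces, the length metric induced by each of $\rho_k$, $\bardb{k}$ and $\bardi$ is $2\cdot\dgh$.
\end{itemize}
\end{restatable}

One would like the equality in Part (1) to hold for all pairs, at least up to a constant factor. This fails even for the largest of the three distances, and the order $n^2$ in Theorem \ref{thm:main} is the correct one.

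\begin{restatable}[Optimality]{theorem}{optimal}\label{thm:optimal}
For every odd $q\geq11$ there are non-isometric metric spaces $X$ and $Y$, each with $n=20q$ points, such that
\[2\cdot\dgh(X,Y)\geq\frac{n^2}{3200}\,\bardi(X,Y).\]
\end{restatable}

The distance $\rho_k$ also makes sense for infinite spaces. For a compact metric space $X$, let $N_X(\epsilon)$ be the largest cardinality of a subset whose distinct points are at distance at least $\epsilon$.

\begin{restatable}[Compact spaces]{theorem}{compactthm}\label{thm:compact}
Let $k\geq1$ and let $X,Y$ be compact metric spaces. Then $\rho_k(X,Y)\leq2\cdot\dgh(X,Y)$ and, for every $\epsilon>0$,
\[\rho_k(X,Y)<\frac{\epsilon}{10\,N_X(\epsilon)^3}\quad\Longrightarrow\quad\dgh(X,Y)\leq5\epsilon.\]
Hence $\rho_k$ is a metric on isometry classes of compact metric spaces, and it induces the Gromov-Hausdorff topology.
\end{restatable}

Two further results concern the pullback distances themselves. Replacing one minimum by a maximum in the definition of $\hatdb{k}$ gives exactly $2\cdot\dgh$, for each $k\geq1$ (Proposition \ref{prop:minimax}). The open question mentioned above has a negative answer:

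\begin{restatable}{proposition}{triangleprop}\label{prop:triangle}
For every $k\geq1$ there are ultra-metric spaces $X,W,Y$, each with at least $k+2$ points, such that $\hatdb{k}(X,W)=\hatdb{k}(W,Y)=0$ and $\hatdb{k}(X,Y)\geq1$.
\end{restatable}

\begin{remark}[Scope]
The samples used for reconstruction have doubly exponential size, and we make no claim about efficient computation. We have not optimized the numerical constants. In \cite[Section 5.4]{MZ} there are also variants of $\hatdb{k}$ and $\hatdi$ based on correspondences and on maps. These too vanish on some non-isometric pairs, so they admit no converse, but we do not claim that $\bardi$ dominates them on every pair.
\end{remark}

\subsection{Organization of the Paper}
Section \ref{sec:prelim} collects the facts about verbose barcodes that we use. Section \ref{sec:sampling} defines the sampling distances and proves Theorem \ref{thm:main} (1), along with the two results on pullback distances. Section \ref{sec:reconstruction} contains the reconstruction result, from which Theorems \ref{thm:main} (2), \ref{thm:isometry} and \ref{thm:compact} are deduced in Section \ref{sec:inverse}. Theorem \ref{thm:optimal} is proved in Section \ref{sec:tight}.

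\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and express verbose barcodes in terms of ranks of boundary operators. All spaces are non-empty.

\paragraph{The Gromov-Hausdorff distance.}
The \emph{distortion} of a relation $R\subset X\times Y$ is
\[\dis(R):=\sup_{(x,y),(x',y')\in R}|d_X(x,x')-d_Y(y,y')|,\]
and the distortion of a map is that of its graph. A \emph{correspondence} is a relation which projects onto both factors. By \cite[Theorem 7.3.25]{BBI}, $2\cdot\dgh(X,Y)$ is the infimum of the distortions of correspondences.

\paragraph{Verbose barcodes.}
For a finite pseudo-metric space $Z$, the complex $\VR_t(Z)$ has as simplices the subsets of diameter at most $t$. The chain complexes of the $\VR_t(Z)$ form the VR FCC of $Z$. By \cite[Proposition 7.4]{UZ}, this FCC is a direct sum of elementary ones. An elementary summand of degree $k$ is spanned by a $k$-cycle $x$ which enters at a time $a$ and, possibly, a $(k+1)$-chain $y$ with $\partial y=x$ which enters at a time $b\geq a$. It contributes the bar $(a,b)$ to the multiset $\BV{k}(Z)$, where $b=\infty$ if there is no $y$. We call $a$ the \emph{birth time} and $b$ the \emph{death time}. The bars with $a<b$ form the usual barcode $\BC{k}(Z)$.

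The \emph{matching distance} $\dm$ between two finite multisets of bars is the minimum, over bijections between them, of the largest $\ell^\infty$-displacement of a bar. It is $\infty$ if the cardinalities differ and $0$ if both multisets are empty. Write $\di(Z,Z')$ for the interleaving distance between the VR FCCs of $Z$ and $Z'$. We use it only through the isometry theorem \cite[Theorem 2]{MZ},
\begin{equation}\label{eq:iso}
\di(Z,Z')=\sup_{k\geq0}\dm(\BV{k}(Z),\BV{k}(Z')),
\end{equation}
and through the following bound from \cite[Section 5.2]{MZ}, valid for two pseudo-metrics $d,d'$ on one finite set $Z$:
\begin{equation}\label{eq:sup}
\di((Z,d),(Z,d'))\leq\|d-d'\|_\infty.
\end{equation}

\paragraph{Pullback distances.}
A finite \emph{tripod} between finite metric spaces $X$ and $Y$ is a finite set $Z$ with surjections onto $X$ and $Y$. Pulling back the two metrics gives pseudo-metric spaces $Z_X$ and $Z_Y$. The quantities $\hatdb{k}(X,Y)$ and $\hatdi(X,Y)$ are the infima over finite tripods of $\dm(\BV{k}(Z_X),\BV{k}(Z_Y))$ and $\di(Z_X,Z_Y)$, respectively.

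\paragraph{Counting bars.}
Let $r_k(Z,t)$ be the rank of $\partial_{k+1}$ on the chains of $\VR_t(Z)$. For $k\geq1$ put
\[b_k(a):=\binom{a-1}{k+1}\quad(a\geq1),\qquad b_k(0):=0.\]
For a full simplex on $a$ vertices, $b_k(a)$ is the dimension of the space of $k$-cycles, all of which are boundaries. The increments $b_k(a+1)-b_k(a)$ equal $\binom{a-1}{k}$ for $a\geq1$ and $0$ for $a=0$. So $b_k$ is non-decreasing, convex and superadditive.

\begin{lemma}\label{lem:count}
Let $Z,Z'$ be finite pseudo-metric spaces and let $k\geq1$.
\begin{itemize}
\item[(1)] $\BV{k}(Z)$ has $b_k(|Z|)$ bars, with birth and death times in $\Sigma_Z$. The barcode $\BV{0}(Z)$ has $|Z|$ bars, all born at $0$.
\item[(2)] The number of bars of $\BV{k}(Z)$ with death time at most $t$ is $r_k(Z,t)$. Hence, if $\dm(\BV{k}(Z),\BV{k}(Z'))\leq\delta$, then $r_k(Z,t)\leq r_k(Z',t+\delta)$ for all $t$.
\item[(3)] If $S\subset Z$ has at least $k+2$ points, then some bar of $\BV{k}(Z)$ is born at $\diam(S)$.
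\end{itemize}
\end{lemma}

\begin{proof}
The decomposition into elementary summands shows that the degree-$k$ bars born by time $t$ are counted by the dimension of the $k$-cycles of $\VR_t(Z)$, and those dead by time $t$ by $r_k(Z,t)$. This gives (2). It also gives (1), because $\VR_t(Z)$ changes only at values in $\Sigma_Z$ and ends as a full simplex.

For (3), choose a $(k+1)$-simplex $\sigma\subset S$ with $\diam(\sigma)=\diam(S)=:s$. Since $k\geq1$, a longest edge of $\sigma$ lies in a $k$-face of $\sigma$. Thus $\partial\sigma$ is a cycle of $\VR_s(Z)$ which is not a chain of $\VR_t(Z)$ for any $t<s$, and the dimension of the $k$-cycles jumps at $s$.
\end{proof}

By Part (1), if $|Z|\geq k+2$ and $\dm(\BV{k}(Z),\BV{k}(Z'))<\infty$, then $|Z|=|Z'|$. This also holds for $k=0$.

\section{Sampling Distances and an Improved Stability Result}\label{sec:sampling}

In this section we define the sampling distances, prove that they are stable, and compare them with the pullback distances.

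\subsection{Sampling Bottleneck Distance and Sampling Interleaving Distance}

Let $X$ be a metric space and let $w:X\to\bbZ_{\geq0}$ be non-zero with finite support. The \emph{sample} $X[w]$ is the pseudo-metric space consisting of $w(x)$ copies of each $x\in X$. It is \emph{$m$-fold} if $w(x)\geq m$ for all $x$. Thus every sample is $0$-fold, and the $1$-fold samples of a finite space are its pullback spaces. For every $k\geq0$ put
\[\caP_k(X):=\{\BV{k}(Z):Z\text{ a sample of }X\},\qquad\rho_k(X,Y):=d_{\mathrm H}(\caP_k(X),\caP_k(Y)),\]
where the Hausdorff distance $d_{\mathrm H}$ is taken with respect to $\dm$.

\begin{definition}[Sampling distances]\label{def:sampling}
Let $X,Y$ be finite metric spaces. The \textbf{sampling bottleneck distance} $\bardb{k}(X,Y)$ is the infimum of the $\delta\geq0$ for which there is an integer $c\geq1$ with the following property: for every $m\geq0$ and every $cm$-fold sample $Z$ of either space, there is an $m$-fold sample $Z'$ of the other space such that
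\[\dm(\BV{k}(Z),\BV{k}(Z'))\leq\delta.\]
The \textbf{sampling interleaving distance} $\bardi(X,Y)$ is defined in the same way, with the inequality $\di(Z,Z')\leq\delta$ instead.
\end{definition}

The factor $c$ allows for the fact that a correspondence may relate one point to several.

\begin{remark}\label{rmk:attained}
For finite $X,Y$, the finite values of $\dm$ between barcodes of their samples lie in the finite set $\{|s-s'|:s\in\Sigma_X,\ s'\in\Sigma_Y\}$. In particular, every barcode in $\caP_k(X)$ is at distance at most $\rho_k(X,Y)$ from some barcode in $\caP_k(Y)$, and conversely.
\end{remark}

\subsection{Stability of the Sampling Distances}\label{sec:stability}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Symmetry and vanishing on isometric pairs are clear. The triangle inequality for $\rho_k$ is that of the Hausdorff distance. If $(\delta_1,c_1)$ satisfies Definition \ref{def:sampling} for $(X,W)$ and $(\delta_2,c_2)$ satisfies it for $(W,Y)$, then $(\delta_1+\delta_2,c_1c_2)$ satisfies it for $(X,Y)$. This proves the triangle inequality for $\bardb{k}$ and $\bardi$.

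Taking $m=0$ gives $\rho_k\leq\bardb{k}$, and Equation (\ref{eq:iso}) gives $\bardb{k}\leq\bardi$. Next, suppose that $(\delta,c)$ satisfies the definition of $\bardb{k}(X,Y)$. Take a $c$-fold sample $Z$ of $X$ with at least $k+2$ points, and a $1$-fold sample $Z'$ of $Y$ matched with it. Then $|Z|=|Z'|$, and any bijection between them yields a tripod with pullbacks $Z$ and $Z'$. Hence $\hatdb{k}(X,Y)\leq\delta$. The same argument gives $\hatdi\leq\bardi$.

Finally, let $R$ be a correspondence and let $c=\max\{|X|,|Y|\}$. Given a $cm$-fold sample $Z$ of $X$, assign each copy of $x$ to a pair $(x,y)\in R$, in such a way that every pair receives at least $m$ copies. Passing to second coordinates turns the underlying set of $Z$ into an $m$-fold sample $Z'$ of $Y$. The two pseudo-metrics on this set differ by at most $\dis(R)$, so $\di(Z,Z')\leq\dis(R)$ by (\ref{eq:sup}). Exchanging $X$ and $Y$ and minimizing over $R$ gives $\bardi\leq2\cdot\dgh$.
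\end{proof}

The last step with $m=0$ does not use finiteness. Thus $\rho_k\leq2\cdot\dgh$ for compact spaces as well.

\subsection{Two Properties of the Pullback Bottleneck Distance}

Every tripod factors through a surjection onto a correspondence, so $\hatdb{k}$ is a minimum over correspondences $R$ of a minimum over surjections $Z\twoheadrightarrow R$. Changing the inner minimum into a maximum makes Theorem \ref{thm:MZ} an equality.

\begin{proposition}\label{prop:minimax}
For finite metric spaces $X,Y$ and every $k\geq1$,
\[2\cdot\dgh(X,Y)=\min_{R}\ \max_{Z\twoheadrightarrow R}\ \dm(\BV{k}(Z_X),\BV{k}(Z_Y)),\]
where $R$ ranges over correspondences and $Z$ over finite sets with a surjection onto $R$.
\end{proposition}

\begin{proof}
We show that the inner maximum is $\dis(R)$. It is at most $\dis(R)$ by (\ref{eq:iso}) and (\ref{eq:sup}). Assume that $\dis(R)>0$, and choose $z=(x,y)$ and $z'=(x',y')$ in $R$ attaining it. By symmetry we may assume $d_X(x,x')=s+\dis(R)$, where $s=d_Y(y,y')$. Let $Z$ consist of $L$ copies of each of $z,z'$ and one copy of every other element of $R$.

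Suppose that the matching distance is $\delta<\dis(R)$. The $2L$ copies of $z$ and $z'$ span a simplex of $\VR_s(Z_Y)$, whereas no simplex of $\VR_{s+\delta}(Z_X)$ contains copies of both. The rank $r_k$ is at most the number of $k$-simplices, so Lemma \ref{lem:count} (2) gives
\[\binom{2L-1}{k+1}\leq r_k(Z_Y,s)\leq r_k(Z_X,s+\delta)\leq2\binom{L+|R|}{k+1}.\]
This is false for large $L$, since $2^{k+1}>2$.
\end{proof}

This formula still involves a search over correspondences. By contrast, the sampling distances compare invariants attached to $X$ and to $Y$ separately.

\triangleprop*

\begin{proof}
In all three spaces, distinct points are at distance $2$ unless stated otherwise. Let $Y$ have $k+2$ points. Let $W$ have $k+2$ points, two of which, $u$ and $u'$, are at distance $1$. Let $X$ have $2k+2$ points, $k+2$ of which are at mutual distance $1$.

By Lemma \ref{lem:count}, $\BV{k}(W)=\BV{k}(Y)=\{(2,2)\}$. So a bijection gives $\hatdb{k}(W,Y)=0$.

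Let $Z$ be the sample of $W$ with $k+1$ copies of $u$ and one copy of each other point. Then $|Z|=|X|$. For $t<1$, neither $\VR_t(Z)$ nor $\VR_t(X)$ has a non-zero $k$-cycle. For $1\leq t<2$, each consists of a $(k+1)$-simplex and $k$ isolated vertices. Hence both barcodes consist of one bar $(1,1)$ and $b_k(2k+2)-1$ bars $(2,2)$, and $\hatdb{k}(X,W)=0$.

Finally, every pullback of $X$ has a degree-$k$ bar born at $1$ by Lemma \ref{lem:count} (3), while the bars of a pullback of $Y$ are born at $0$ or $2$.
\end{proof}

The two tripods used above are graphs of surjections. The proof therefore applies also to the variants of $\hatdb{k}$ based on correspondences and on maps.

\section{Reconstruction from a Single Verbose Barcode}\label{sec:reconstruction}

In this section we choose multiplicities for which the verbose barcode of a sample encodes the whole distance matrix. A degree $k\geq1$ is fixed throughout.

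\subsection{Rigid Multiplicities}

Let $G$ be a graph on $\{1,\dots,p\}$ and let $w\in\bbZ_{\geq1}^p$. Replace each vertex $i$ by a clique of size $w_i$ and each edge by a complete bipartite graph, and let $K(G,w)$ be the clique complex of the result.

\begin{lemma}\label{lem:polynomial}
The rank of $\partial_{k+1}$ on the chains of $K(G,w)$ is a polynomial $P_G(w)$ in $w$. Distinct graphs on $\{1,\dots,p\}$ have distinct polynomials.
\end{lemma}

\begin{proof}
The number of $j$-simplices of $K(G,w)$ is
\[f_j(w)=\sum_e\prod_{i=1}^p\binom{w_i}{e_i},\]
where $e\in\bbZ_{\geq0}^p$ ranges over the vectors of sum $j+1$ whose support is a clique of $G$. This is a polynomial of degree $j+1$. The projection of $K(G,w)$ to the clique complex of $G$ is a homotopy equivalence, because its composite with a section is contiguous to the identity. So the Betti numbers $\beta_j$ do not depend on $w$.

Writing $r_j$ for the rank of $\partial_{j+1}$, with $r_{-1}=0$, we have $r_j=f_j-r_{j-1}-\beta_j$. Hence $r_k$ is a polynomial with the same terms of degree $k+1$ as $f_k$. For $i\neq i'$, its coefficient of $w_i^kw_{i'}$ is $1/k!$ if $\{i,i'\}$ is an edge of $G$, and $0$ otherwise.
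\end{proof}

\begin{definition}
A vector $w\in\bbZ_{\geq1}^p$ is \textbf{rigid} if
\begin{itemize}
\item[(R1)] $w_i\geq k+3+(w_1+\dots+w_{i-1})^{k+1}$ for every $i$, and
\item[(R2)] $P_G(w)\neq P_H(w)$ for all distinct graphs $G,H$ on $\{1,\dots,p\}$.
\end{itemize}
\end{definition}

Rigid vectors exist for every $p$. Indeed, $\prod_{G\neq H}(P_G-P_H)$ is a non-zero polynomial. Choose $w_1,w_2,\dots$ in turn so that (R1) holds and the polynomial remains non-zero after each substitution. The latter requirement excludes only finitely many values at each step.

\begin{lemma}\label{lem:arithmetic}
Let $w$ satisfy (R1), and let $c_1,\dots,c_l\geq k+2$ be integers with
\[\sum_jc_j\leq\sum_iw_i\qquad\text{and}\qquad\sum_jb_k(c_j)=\sum_ib_k(w_i).\]
Then $(c_1,\dots,c_l)$ is a rearrangement of $(w_1,\dots,w_p)$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. Put $L=w_p$ and $M=w_1+\dots+w_{p-1}$. By (R1) we have $L-2\geq k+1$, and so
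\begin{equation}\label{eq:increment}
\binom{L-1}{k}\geq\binom{L-2}{k}\geq L-2>M^{k+1}\geq b_k(M+1)\geq b_k(M).
\end{equation}
Since $b_k(L)>0$, we have $l\geq1$. Let $c=\max_jc_j$.

If $c\geq L+1$, then (\ref{eq:increment}) and superadditivity give
\[b_k(c)\geq b_k(L)+\binom{L-1}{k}>b_k(L)+b_k(M)\geq\sum_ib_k(w_i),\]
which is impossible.

If $c\leq L-1$, note that $\sum_jb_k(c_j)$ does not decrease when we add a unit to an entry, or move a unit from a smaller entry to a larger one. Allowing zero entries, and using $M+1\leq L-1$, such steps lead from $(c_j)$ to $(L-1,M+1)$. Therefore
\[\sum_jb_k(c_j)\leq b_k(L-1)+b_k(M+1)=b_k(L)-\binom{L-2}{k}+b_k(M+1)<b_k(L),\]
which is again impossible.

So $c=L$. Remove this entry from both lists and apply the induction hypothesis.
\end{proof}

\subsection{The Reconstruction Result}

Given a finite metric space $A$ and $\delta\geq0$, call a number $t\geq0$ \emph{$\delta$-clear for $A$} if $\Sigma_A\cap(t,t+3\delta]=\emptyset$. Thus $0$ is $\delta$-clear exactly when distinct points of $A$ are more than $3\delta$ apart.

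\begin{proposition}[Reconstruction]\label{prop:reconstruction}
Let $A=\{a_1,\dots,a_p\}$ be a metric space for which $0$ is $\delta$-clear, and let $w$ be rigid. Let $Z$ be any finite pseudo-metric space with
\[\dm(\BV{k}(A[w]),\BV{k}(Z))\leq\delta.\]
Then there is a partition $Z=C_1\sqcup\dots\sqcup C_p$ with $|C_i|=w_i$ such that, for every $\delta$-clear $t$ and all $z\in C_i$ and $z'\in C_j$,
\begin{equation}\label{eq:threshold}
d_A(a_i,a_j)\leq t\iff d_Z(z,z')\leq t+\delta.
\end{equation}
\end{proposition}

\begin{proof}
Since $A[w]$ has at least $k+2$ points, $|Z|=w_1+\dots+w_p$.

\emph{Claim 1: Let $t$ be $\delta$-clear. Then}
\begin{itemize}
\item[(a)] \emph{if $S\subset Z$ has at least $k+2$ points and $\diam(S)\leq t+2\delta$, then $\diam(S)\leq t+\delta$;}
\item[(b)] $r_k(Z,t+\delta)=r_k(A[w],t)$.
\end{itemize}
By Lemma \ref{lem:count} (3), $\diam(S)$ is a birth time in $\BV{k}(Z)$, so it lies within $\delta$ of some $s\in\Sigma_A$. Then $s\leq t+3\delta$, hence $s\leq t$, and (a) follows. For (b), Lemma \ref{lem:count} (2) gives
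\[r_k(A[w],t)\leq r_k(Z,t+\delta)\leq r_k(A[w],t+2\delta)=r_k(A[w],t).\]

\emph{Claim 2: $\VR_\delta(Z)$ is a disjoint union of full simplices $C_1,\dots,C_p$ with $|C_i|=w_i$.}

Let $C$ be a maximal simplex of $\VR_\delta(Z)$ with at least $k+2$ vertices. If $z$ is within $\delta$ of a point of $C$, then $\diam(C\cup\{z\})\leq2\delta$. By Claim 1 (a) with $t=0$, this diameter is at most $\delta$, so $z\in C$. Thus $C$ is a connected component of $\VR_\delta(Z)$.

Every $(k+1)$-simplex of $\VR_\delta(Z)$ lies in such a component. By Claim 1 (b),
\[\sum_Cb_k(|C|)=r_k(Z,\delta)=r_k(A[w],0)=\sum_ib_k(w_i),\qquad\text{while}\qquad\sum_C|C|\leq|Z|=\sum_iw_i.\]
By Lemma \ref{lem:arithmetic}, the sizes of these components are $w_1,\dots,w_p$. In particular, they cover $Z$.

\emph{Claim 3: Let $t$ be $\delta$-clear. If $d_Z(z,z')\leq t+\delta$ for one pair $(z,z')\in C_i\times C_j$, then the same holds for all such pairs.}

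The set $C_i\cup\{z'\}$ has diameter at most $t+2\delta$, hence at most $t+\delta$ by Claim 1 (a). Therefore, for each $z''\in C_j$, the set $C_i\cup\{z''\}$ has diameter at most $t+2\delta$, hence again at most $t+\delta$.

Now fix a $\delta$-clear $t$. By Claims 2 and 3, $\VR_{t+\delta}(Z)=K(H,w)$ for a graph $H$ on $\{1,\dots,p\}$. Also $\VR_t(A[w])=K(G,w)$, where $G$ joins $i$ and $j$ when $d_A(a_i,a_j)\leq t$. Claim 1 (b) says that $P_H(w)=P_G(w)$, so $H=G$ by (R2). This is (\ref{eq:threshold}).
\end{proof}

When $\delta=0$ every $t\geq0$ is clear, and we obtain the following.

\begin{corollary}
Let $w\in\bbZ_{\geq1}^p$ be rigid and let $A$ be any metric space with $p$ points. Every finite pseudo-metric space with the same degree-$k$ verbose barcode as $A[w]$ is isometric to $A[w]$.
\end{corollary}

Repeating points is essential here: \cite[Section 3.3]{MZ} gives non-isometric five-point spaces whose verbose barcodes agree in all degrees.

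\section{Inverse Stability}\label{sec:inverse}

In this section we apply Proposition \ref{prop:reconstruction} to bound $\dgh$ from above. Again $k\geq1$.

\subsection{Proof of the Two-Sided Stability Theorem}

For a finite metric space $X$ and $\eta\geq0$, cut the ordered set $\Sigma_X$ between any two consecutive elements which differ by more than $\eta$. We call the pieces \emph{$\eta$-blocks}, and write $\omega_X(\eta)$ for the largest diameter of an $\eta$-block. Then
\begin{equation}\label{eq:omega}
\omega_X(\eta)\leq(|\Sigma_X|-1)\,\eta\leq\binom{|X|}{2}\eta,\qquad\text{and}\qquad\omega_X(\eta)=0\ \text{ if }\ \eta<\gap(X).
\end{equation}

\begin{proposition}\label{prop:inverse}
Let $X,Y$ be finite metric spaces and let $\delta=\rho_k(X,Y)$. Then
\[2\cdot\dgh(X,Y)\leq\delta+\omega_X(5\delta).\]
\end{proposition}

\begin{proof}
Let the $5\delta$-blocks of $\Sigma_X$, in increasing order, have least elements $l_j$ and greatest elements $u_j$. The intervals $I_j:=[l_j-\delta,u_j+\delta]$ are more than $3\delta$ apart.

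Every distance of $Y$ lies in some $I_j$. Indeed, the sample consisting of $k+1$ copies of $y$ and one copy of $y'$ has a bar born at $d_Y(y,y')$, and by Remark \ref{rmk:attained} this number is within $\delta$ of $\Sigma_X$.

Give a pair of points of $X$, or of $Y$, the \emph{color} $\chi=j$ if its distance lies in $I_j$. Call two points $v,v'$ of the same space \emph{twins} if $\chi(v,v'')=\chi(v',v'')$ for every $v''$ in that space. This is an equivalence relation, and the color of a pair depends only on the classes of its points. By the triangle inequality, points at distance at most $3\delta$ are twins. Choose sets of representatives $A\subset X$ and $B\subset Y$ of the twin classes. Then $0$ is $\delta$-clear for both $A$ and $B$.

\emph{Claim 1: There are color-preserving maps $f:A\to Y$ and $g:B\to X$.}

For a rigid $w$, the space $A[w]$ is a sample of $X$. So its barcode is within $\delta$ of that of a sample $Z$ of $Y$. Apply Proposition \ref{prop:reconstruction}, and let $f(a_i)$ be the point of $Y$ underlying some element of $C_i$. Each $u_j$ is $\delta$-clear for $A$, so
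\[d_X(a,a')\leq u_j\iff d_Y(f(a),f(a'))\leq u_j+\delta.\]
In other words, one pair has color at most $j$ exactly when the other does.

Similarly, each $u_j+\delta$ is $\delta$-clear for $B$. We obtain $g$ such that $d_Y(y,y')\leq u_j+\delta$ if and only if $d_X(g(y),g(y'))\leq u_j+2\delta$. The latter inequality says that this pair of $X$ has color at most $j$.

\emph{Claim 2: $f(A)$ meets every twin class of $Y$.}

For distinct $a,a'\in A$ there is $a''\in A$ with $\chi(a,a'')\neq\chi(a',a'')$. By Claim 1, $f(a)$ and $f(a')$ are not twins. So $f(A)$ meets $|A|$ classes, and $|A|\leq|B|$. The same argument for $g$ gives $|B|\leq|A|$, which proves the claim.

Let $R$ consist of the pairs $(x,y)$ such that, for some $a\in A$, $x$ is a twin of $a$ and $y$ is a twin of $f(a)$. By Claim 2, $R$ is a correspondence. For $(x,y),(x',y')\in R$, the pairs $(x,x')$ and $(y,y')$ have the same color $j$. Hence $d_X(x,x')\in[l_j,u_j]$ and $d_Y(y,y')\in I_j$, and so $\dis(R)\leq\omega_X(5\delta)+\delta$.
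\end{proof}

\twosided*

\begin{proof}
Part (1) was proved in Section \ref{sec:stability}. For Part (2), assume by symmetry that $|X|=n$, and combine Proposition \ref{prop:inverse} with (\ref{eq:omega}).
\end{proof}

\subsection{Proof of the Isometry Theorem}

The length metric induced by a metric $d$ is the infimum of the $d$-lengths of $d$-continuous paths. The passage from a local comparison to a comparison of length metrics follows Carri\`ere and Oudot's treatment of Reeb graphs \cite{CO}.

\isometry*

\begin{proof}
Under the hypothesis of Part (1), Proposition \ref{prop:inverse} and (\ref{eq:omega}) give $2\cdot\dgh\leq\rho_k$. The reverse chain of inequalities is in Theorem \ref{thm:main} (1).

For Part (2), let $d$ be one of the three metrics and let $(X_t)_{t\in[0,1]}$ be a $d$-continuous path. Since $\rho_k\leq d$, Part (1) gives for each $t$ a neighborhood $U_t$ of $t$ such that $d(X_t,X_s)=2\cdot\dgh(X_t,X_s)$ for $s\in U_t$. By Cousin's lemma there are
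\[0=s_0\leq t_1\leq s_1\leq\dots\leq t_N\leq s_N=1\qquad\text{with}\qquad[s_{i-1},s_i]\subset U_{t_i}.\]
On consecutive points of this partition, $d$ agrees with $2\cdot\dgh$. So the $d$-length of the path is at least $2\cdot\dgh(X_0,X_1)$.

Conversely, let $R$ be an optimal correspondence between $X$ and $Y$. As in \cite{INT,CM}, equip $R$ with the pseudo-metric $(1-t)d_X+td_Y$ and let $X_t$ be its metric quotient. This is a path of finite spaces from $X$ to $Y$ with
\[d(X_s,X_t)\leq2\cdot\dgh(X_s,X_t)\leq|s-t|\dis(R).\]
Its $d$-length is at most $\dis(R)=2\cdot\dgh(X,Y)$.
\end{proof}

\subsection{The Case of Compact Spaces}

\begin{lemma}\label{lem:embedding}
Let $X,Y$ be compact metric spaces with $\rho_k(X,Y)<\delta$. Let $A\subset X$ consist of $p$ points which are pairwise more than $3\delta$ apart. Then there is a map $f:A\to Y$ with $\dis(f)\leq2p^2\delta$.
\end{lemma}

\begin{proof}
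Obtain $f$ from Proposition \ref{prop:reconstruction}, as in the proof of Proposition \ref{prop:inverse}. For distinct $a,a'\in A$, let $l$ and $u$ be the least and greatest elements of the $3\delta$-block of $\Sigma_A$ containing $d_X(a,a')$. This block does not contain $0$, so $u-l\leq3\delta(\binom p2-1)$.

The number $u$ is $\delta$-clear, and so is every $t<l-3\delta$ sufficiently close to $l-3\delta$. By (\ref{eq:threshold}),
\[l-2\delta\leq d_Y(f(a),f(a'))\leq u+\delta.\]
The two distances therefore differ by at most $u-l+2\delta\leq2p^2\delta$.
\end{proof}

\compactthm*

\begin{proof}
The first inequality was noted in Section \ref{sec:stability}. Put $N=N_X(\epsilon)$ and $\delta=\epsilon/(10N^3)$, and assume $\rho_k(X,Y)<\delta$.

The $N+1$ numbers $N_X(\epsilon+j\epsilon/N)$, for $0\leq j\leq N$, are non-increasing and lie in $\{1,\dots,N\}$. So there is $s\in[\epsilon+\epsilon/N,2\epsilon]$ with
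\[N_X(s-\epsilon/N)=N_X(s)=:p\leq N.\]
Choose $A\subset X$ consisting of $p$ points at mutual distance at least $s$. By maximality, every point of $X$ is within $s$ of $A$. Lemma \ref{lem:embedding} gives $f:A\to Y$ with $\dis(f)\leq2N^2\delta=\epsilon/(5N)$.

Suppose that some $y\in Y$ is at distance at least $s$ from $f(A)$. Then $B=f(A)\cup\{y\}$ consists of $p+1$ points at mutual distance at least $s-\epsilon/(5N)>3\delta$. By Lemma \ref{lem:embedding} there is $g:B\to X$ with
\[\dis(g)\leq2(N+1)^2\delta\leq4\epsilon/(5N).\]
Thus $g(B)$ consists of $p+1$ points at mutual distance at least $s-\epsilon/N$, contradicting the choice of $s$.

So every point of $Y$ is within $s$ of $f(A)$, and $\dgh(X,Y)\leq s+\tfrac12\dis(f)+s\leq5\epsilon$.
\end{proof}

For example, if $N_X(\epsilon)=O(\epsilon^{-D})$, then $\dgh(X,Y)=O\big(\rho_k(X,Y)^{1/(3D+1)}\big)$ as $\rho_k(X,Y)\to0$, with a constant independent of $Y$.

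\section{Tightness and Strictness of the Two-Sided Stability Theorem}\label{sec:tight}

In this section we prove Theorem \ref{thm:optimal} and then examine the hypotheses of Theorem \ref{thm:main}.

The two spaces in Theorem \ref{thm:optimal} differ by a twist which can be moved around a cycle but cannot be removed. This device comes from the construction of Cai, F\"urer and Immerman \cite{CFI}. Given a sample, we move the twist to a place where the multiplicities are small. The few bars that it displaces are then absorbed by shifting other bars along a sequence of quadratically many closely spaced distances.

\subsection{The Construction}

Fix an odd $q\geq11$ and put $h=(q^2-5q)/2$. Let $H$ be the graph on $\bbZ_{5q}$ which joins $i$ and $i'$ when $i-i'\equiv\pm1\pmod5$. It maps to a $5$-cycle, so it is triangle-free. For $(x,y)\in\bbZ_q^2$, consider the pentagon of $H$ with successive vertices
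\[5x,\quad5y+1,\quad5x+2,\quad5y+3,\quad5(x+y)+4.\]
Each edge of this pentagon determines $(x,y)$, so these $q^2$ pentagons are edge-disjoint. At most $5q$ of them contain an edge of the form $\{i,i+1\}$. Choose $2h$ of the others. For each $j=1,\dots,h$, assign the \emph{level} $4+j/h$ to exactly two chosen pentagons.

Define a graph $F$ on $V=\bbZ_{5q}\times\bbZ_2$ with four kinds of edges:
\begin{itemize}
\item \emph{rungs} $\{(i,0),(i,1)\}$;
\item \emph{links} $\{(i,1),(i+1,0)\}$;
\item \emph{braces} $\{(i,0),(i+1,1)\}$;
\item \emph{chords} $\{(i,s),(i',s)\}$, where $s\in\bbZ_2$ and $\{i,i'\}$ is an edge of a chosen pentagon.
\end{itemize}
The rungs and links form a Hamiltonian cycle $\Omega$ of $F$. Because $5q$ is odd, the links and braces form another Hamiltonian cycle.

\begin{lemma}\label{lem:F}
The graph $F$ is triangle-free, and distinct vertices of $F$ have distinct sets of neighbors.
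\end{lemma}

\begin{proof}
Every edge of $F$ other than a rung lies over an edge of $H$, and the edges over a given edge of $H$ are disjoint. A triangle without a rung would project to a triangle of $H$. A triangle with a rung would have two adjacent edges over one edge of $H$. Neither is possible.

Suppose that distinct vertices $(i,s)$ and $(j,t)$ have the same neighbors. They are not adjacent, so $i\neq j$. Choose $i'\in\{i-1,i+1\}$ with $i'\neq j$. Both $(i,s+1)$ and $(i',s+1)$ are neighbors of $(i,s)$, hence of $(j,t)$. Then $i,i',j$ form a triangle of $H$, a contradiction.
\end{proof}

For a function $\tau$ from the edges of $\Omega$ to $\bbZ_2$, we define a metric space $X_\tau$ on the set $V\times\bbZ_2$, which has $n=20q$ points. The \emph{fiber} over $v\in V$ is $\{v\}\times\bbZ_2$. A pair $\{(v,a),(v',a')\}$ over an edge $e=\{v,v'\}$ of $\Omega$ is \emph{short} if $a+a'=\tau(e)$, and \emph{long} otherwise. Distances between distinct points are as follows.
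\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
over a link & over a rung & over a brace & over a chord & all other pairs\\
\hline
$3$ if short, $4$ if long & $4$ if short, $5$ if long & $3$ & level of its pentagon & $6$\\
\hline
\end{tabular}
\end{center}
All these values lie in $[3,6]$, so the triangle inequality holds.

Exchanging the two points over $v$ changes $\tau$ on the two edges of $\Omega$ at $v$ and has no other effect. So the isometry class of $X_\tau$ depends only on the parity $\sum_e\tau(e)\in\bbZ_2$. Let $X$ be one of these spaces with even parity and $Y$ one with odd parity.

\begin{lemma}\label{lem:far}
We have $2\cdot\dgh(X,Y)\geq1/2$.
\end{lemma}

\begin{proof}
Suppose that a correspondence has distortion less than $1/2$. Since non-zero distances are at least $3$, it is the graph of a bijection $\phi$. This bijection preserves the graph of pairs whose distance lies in $[3,5]$. By Lemma \ref{lem:F}, two points have the same neighbors in this graph exactly when they lie in the same fiber. So $\phi$ maps fibers to fibers and induces an automorphism of $F$.

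The four distances over an edge of $\Omega$ take two values which differ by $1$, while the four distances over any other edge are equal. Since $\dis(\phi)<1/2$, the automorphism preserves $\Omega$. If $\phi$ sent a short pair to a long pair, it would send some long pair over the same edge to a short pair. The changes in these two distances would differ by $2$, which is impossible.

Hence $\phi$ is an isomorphism between the graphs of short pairs. These graphs are double covers of $\Omega$, with two components for $X$ and one component for $Y$. This is a contradiction.
\end{proof}

\subsection{Matching the Barcodes of Samples}

For $k\geq1$ put $\psi_k(a,a'):=b_k(a+a')-b_k(a)-b_k(a')$. By convexity of $b_k$, this function is non-decreasing in each variable.

\begin{lemma}\label{lem:trianglefree}
Let $S$ be a finite metric space of diameter at most $6$ whose graph $\Gamma$ of pairs at distance less than $6$ is triangle-free. List the edges of $\Gamma$ by non-decreasing length, and call an edge \emph{closing} if earlier edges already connect its endpoints. Let $w\geq1$ on $S$ and let $k\geq1$. Then, apart from copies of $(6,6)$, the barcode $\BV{k}(S[w])$ consists of
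\begin{itemize}
\item $b_k(w(x))$ copies of $(0,0)$ for each $x\in S$;
\item $\psi_k(w(x),w(x'))$ copies of $(t,t)$ for each edge $\{x,x'\}$ of length $t$;
\item if $k=1$, one copy of $(t,6)$ for each closing edge of length $t$.
\end{itemize}
\end{lemma}

\begin{proof}
The complex $\VR_0(S[w])$ is the disjoint union of the simplices $\Delta_x$ spanned by the copies of the points $x$. Before time $6$, the filtration attaches, for each edge $\{x,x'\}$ in turn, the simplex $\Delta$ spanned by the copies of $x$ and $x'$. If $K$ is the complex built so far, then $K\cap\Delta=\Delta_x\sqcup\Delta_{x'}$.

By the Mayer-Vietoris sequence, $\mathrm H_k(K)\to\mathrm H_k(K\cup\Delta)$ is injective. It is an isomorphism unless $k=1$ and the edge is closing, in which case its cokernel has dimension one. This identifies the bars of positive length, and shows that all bars dying before time $6$ are ephemeral.

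The $k$-boundaries of $K\cup\Delta$ are sums of $k$-boundaries of $K$ and of $\Delta$. A chain which is a boundary in both is a cycle of $K\cap\Delta$, hence a boundary there. So attaching $\Delta$ raises the rank of $\partial_{k+1}$ by $\psi_k(w(x),w(x'))$. Now apply Lemma \ref{lem:count} (2).
\end{proof}

\begin{lemma}\label{lem:near}
We have $\bardi(X,Y)\leq1/h$.
\end{lemma}

\begin{proof}
For an edge $e$ of $\Omega$, let $\tau^e$ be obtained from $\tau$ by changing its value at $e$. We show that for all $\tau$ and $w$ there is an $e$ such that
\begin{equation}\label{eq:twist}
\di(X_\tau[w],X_{\tau^e}[w])\leq1/h.
\end{equation}
Since $\tau$ and $\tau^e$ have opposite parities, and isometries preserve $m$-fold samples, this verifies Definition \ref{def:sampling} with $c=1$.

\emph{Case 1: $w$ vanishes on some fiber.} Take an edge $e$ of $\Omega$ at the corresponding vertex. The two samples in (\ref{eq:twist}) are then identical.

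\emph{Case 2: the support $S$ of $w$ meets every fiber.} For $i\in\bbZ_{5q}$, let $\mu_i$ be the largest value of $w$ on the four points over $(i,0)$ and $(i,1)$. Choose a point $x_i$ attaining it, lying over $(i,s_i)$ say. Let $\mu=\min_i\mu_i\geq1$, and let $e$ be the rung at an index attaining this minimum.

A pentagon has odd length, so it has an edge $\{i,i'\}$ with $s_i=s_{i'}$. The pair $\{x_i,x_{i'}\}$ lies over a chord, and both of its points have multiplicity at least $\mu$. Hence:
\begin{itemize}
\item[($*$)] for each $j=1,\dots,h$, at least two pairs at distance $4+j/h$ lie over chords and consist of points of multiplicity at least $\mu$.
\end{itemize}

The two metrics on $S$ differ only on pairs over $e$. At most two such pairs change from distance $4$ to distance $5$, and at most two change from $5$ to $4$. Their points have multiplicity at most $\mu$.

The pairs over links and braces have length at most $4$. They connect $S$, because links and braces form a Hamiltonian cycle of $F$ and $S$ meets every fiber. So the VR complexes of the two samples are equal for $t<4$ and connected for $t\geq4$. Their degree-$0$ barcodes are therefore equal.

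Let $k\geq1$. By Lemma \ref{lem:F}, we may apply Lemma \ref{lem:trianglefree} to both metrics on $S$. List the pairs over links and braces first, in the same order for both metrics. Then all pairs over rungs and chords are closing. The two barcodes also have the same cardinality. So one is obtained from the other by moving
\begin{itemize}
\item a number $T\leq2\psi_k(\mu,\mu)$ of bars from $(4,4)$ to $(5,5)$, or in the opposite direction; and
\item if $k=1$, a number $T'\leq2$ of bars from $(4,6)$ to $(5,6)$, or in the opposite direction.
\end{itemize}
Put $t_j=4+j/h$. By ($*$), for $1\leq j\leq h-1$ both barcodes contain at least $2\psi_k(\mu,\mu)$ copies of $(t_j,t_j)$ and, if $k=1$, at least two copies of $(t_j,6)$.

A move of $T$ bars from $(4,4)$ to $(5,5)$ is thus realized by matching $T$ copies of $(t_j,t_j)$ with $T$ copies of $(t_{j+1},t_{j+1})$, for each $j=0,\dots,h-1$. The opposite direction and the bars $(t_j,6)$ are handled in the same way, and all remaining bars are matched with themselves. This bijection has cost at most $1/h$. By (\ref{eq:iso}) we obtain (\ref{eq:twist}).
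\end{proof}

\optimal*

\begin{proof}
By Lemma \ref{lem:far}, $X$ and $Y$ are not isometric. Together with Lemma \ref{lem:near}, it gives $2\cdot\dgh(X,Y)\geq(h/2)\,\bardi(X,Y)$. Since $q\geq11$, we have $h/2=(q^2-5q)/4\geq q^2/8=n^2/3200$.
\end{proof}

Since $\rho_k\leq\bardb{k}\leq\bardi$, we conclude that for each of these distances, with $k\geq1$, the best inverse Lipschitz constant on spaces with at most $n$ points has order $n^2$.

\subsection{Strictness and the Role of the Degree}\label{sec:degree}

\begin{example}[The improvement over Theorem \ref{thm:MZ} is strict]\label{ex:strict}
Let $X$ and $Y$ be the four-point ultra-metric spaces of \cite[Section 3.3]{MZ}. Their non-zero distances are $1$ and $2$, and their clusters at scale $1$ have sizes $3,1$ and $2,2$, respectively. It is shown in \cite[Sections 5.1 and 5.3]{MZ} that $\hatdi(X,Y)=0$ and $2\cdot\dgh(X,Y)=1$. For $k\geq1$, the number $\rho_k(X,Y)$ is an integer by Remark \ref{rmk:attained}, and it is positive by Theorem \ref{thm:main}. Hence
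\[\hatdb{k}=\hatdi=0<1=\rho_k=\bardb{k}=\bardi=2\cdot\dgh.\]
\end{example}

\begin{example}[Ephemeral bars are needed]
Every VR complex of a sample of an ultra-metric space is a disjoint union of simplices. So all concise barcodes of such samples are empty in positive degrees, and no analogue of Theorem \ref{thm:main} (2) holds for them. In particular, the spaces of Example \ref{ex:strict} are told apart in degree $k\geq1$ by ephemeral bars alone.
\end{example}

\begin{example}[Degree zero does not suffice]
Let $X$ be the $4$-cycle and $Y$ the complete graph on four vertices with one edge removed, both with the graph distance. The degree-$0$ verbose barcode of a sample depends only on its cardinality and on the degree-$0$ barcode of its support. In both spaces, two-point subsets realize the distances $1$ and $2$, and every larger subset is connected at scale $1$. Thus $\bardb{0}(X,Y)=0$, although $X$ and $Y$ are not isometric.
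\end{example}

\end{document}
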